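# Sharp $C^{1,1}$ estimates for degenerate complex Hessian equations on compact Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the full real Hessian of solutions of the complex $k$-Hessian equation $\sigma_k=\psi$ on a compact Hermitian manifold. The hypothesis is $\psi^{1/k}=e^fh$, where $f$ is Dini continuous and $h\in C^{1,\alpha}$ with $\alpha>1-2/k$. No positive lower bound for $\psi$ is needed. Examples show that the threshold $1-2/k$ cannot be lowered and that the Dini condition cannot be weakened. The proof does not differentiate the equation.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$, and let $2\le k\le n$. Write $\lambda(\cdot)$ for eigenvalues with respect to $\omega$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. Fix a smooth real $(1,1)$-form $\chi$ with $\lambda(\chi)\in\Gamma_k$, for example $\chi=\omega$. Put $\chi_u=\chi+i\partial\bar\partial u$. We study
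$$
\sigma_k(\lambda(\chi_u))=\psi,\qquad \lambda(\chi_u)\in\Gamma_k,\qquad \sup_M u=0. \tag{1}
$$

### Known results

For smooth positive $\psi$ on Kähler manifolds, Hou–Ma–Wu [HMW] proved $\Delta u\le C(1+\sup|\nabla u|^2)$, and Dinew–Kołodziej [DK] deduced a gradient bound. Székelyhidi [S] and Zhang [Z] treated Hermitian manifolds. New proofs of the gradient bound appear in [CL, GS].

Huang–Zhang–Zhang [HZZ] proved $\Delta u\le C(1+\sup|\nabla u|)$ on Kähler manifolds. Their constant depends on $\|\psi^{1/k}\|_{C^2}$, $\inf\psi$ and $\operatorname{osc}u$. They ask about extensions to Hermitian manifolds and about the regularity needed for a degenerate density.

The strongest earlier estimates known to me are of three kinds.

* **Real Hessian, degenerate density.** Chu–McCleerey [CM] bound $\nabla^2u$ on Hermitian manifolds independently of $\inf\psi$. They use two derivatives of $\psi^{1/k}$.
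* **Laplacian only, degenerate density.** On Kähler manifolds, Dinew–Pliś–Zhang [DPZ] bound $\Delta u$ when $\psi^{1/(k-1)}\in C^{1,1}$, extending the case $k=n$ of Błocki [B]. Lyu [L] does so when $\psi^{3/(2k-2)}\in C^{2,1}$ and $k\ge5$.
* **Positive Hölder density.** Global $C^{2,\alpha}$ estimates appear in [P1] for the Monge–Ampère equation. They appear in [P2, P3] for $k$-Hessian equations on Kähler and Hermitian manifolds. See also [P5] for interior results.

### New results

A *modulus* is a continuous, concave, nondecreasing function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. It is *Dini* if $\int_0^1\varpi(t)\,dt/t<\infty$.

**Theorem 1.** Let $1-2/k<\alpha\le1$, let $K>0$, and let $\varpi$ be a Dini modulus. Let $u$ be a smooth solution of (1) with $\psi^{1/k}=e^fh$, where
$$
\|h\|_{C^{1,\alpha}}\le K,\qquad |f|\le K,\qquad |f(x)-f(y)|\le\varpi(\operatorname{dist}(x,y)).
$$
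Then
$$
\sup_M\big(|u|+|\nabla u|+|\nabla^2u|\big)\le C(M,\omega,\chi,k,\alpha,K,\varpi),
$$
where $\nabla^2u$ is the full real Hessian.

Compared with [HZZ], this removes the Kähler assumption and the dependence on $\inf\psi$. It also weakens the regularity of $\psi$ and controls all second derivatives. For equation (1), it lowers the regularity of $\psi^{1/k}$ required in [CM] from $C^{1,1}$ to $C^{1,\alpha}$, and it allows an additional factor that is merely Dini. For $k=2$, every $\alpha>0$ is allowed.

**Corollary 2.** Let $\psi\ge0$, $\psi\not\equiv0$, and suppose $\psi^{1/k}=e^fh$ as in Theorem 1. Then there are $c>0$ and $u\in C^{1,1}(M)$ with $\lambda(\chi_u)\in\overline{\Gamma}_k$ and $\sigma_k(\lambda(\chi_u))=c\psi$ almost everywhere. In particular, this holds if $\psi^{1/m}\in C^{1,1}$ for some real $m>k-1$.

Below, $C^\gamma$ means $C^{0,\gamma}$ for $0<\gamma\le1$ and $C^{1,\gamma-1}$ for $1<\gamma\le2$.

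**Theorem 3 (sharpness).** Let $2\le k\le n$. On a flat torus with $\chi=\omega$, the following hold.

(a) For each $0<\gamma<2-2/k$ there is a family of smooth solutions of (1) with $\psi^{1/k}$ bounded in $C^\gamma$ and $\sup\Delta u$ unbounded.

(b) For each non-Dini modulus $\varpi$ there is a family of smooth solutions of (1) with $\sup\Delta u$ unbounded and $\psi=\binom nk e^{kf}$, where $|f|\le1$ and $f$ has modulus $\varpi$.

**Scope.** The endpoint $\alpha=1-2/k$ is left open, although Theorem 4 below comes within a logarithm of it. In particular, the borderline Laplacian bounds of [DPZ, L] are not special cases of Theorem 1. The final constant comes from a blow-up argument and is not effective. I have not seen the full texts of [P1]–[P5], so the claim of novelty rests on the degenerate statements and not on the special case $h\equiv1$.

**Method.** We apply the maximum principle to a function of three points and a variable weight. Tripling of variables and reflection couplings go back at least to Ishii–Lions [IL]. A three-point maximum principle gives interior estimates for the real $\sigma_2$ and Monge–Ampère equations with Dini data in [P4].

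Here a unitary coupling of the three tangent spaces handles curvature and torsion. We obtain two good terms, one involving the smallest eigenvalue of the linearized operator and one involving its trace. A weighted geometric mean of these terms is bounded below independently of $\psi$. This produces the exponent $2-2/k$.

## 2. A more general statement

Embed $M$ isometrically in some $\mathbb R^D$. The Euclidean distance $|x-y|$ is comparable to the Riemannian distance.

We may replace a modulus $\varpi(t)$ by a smooth average of $\varpi(st)$ over $1\le s\le2$. The new modulus lies between $\varpi$ and $2\varpi$. We therefore assume that $\varpi$ is smooth on $(0,\infty)$ and that $t^j|\varpi^{(j)}|\le C_j\varpi$.

Let $\Gamma$ be an open symmetric convex cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $F:\Gamma\to(0,\infty)$ be smooth, symmetric, concave and homogeneous of degree one. Put
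$$
F_i=\partial F/\partial\lambda_i,\qquad \mu=\min_iF_i,\qquad \mathcal F=\sum_iF_i .
$$
Assume that, for some real $k>1$ and some $c_0>0$,
$$
\mu\,\sigma_1\ge c_0F,\qquad \mu\,\mathcal F^{k-1}\ge c_0\qquad\text{on }\Gamma. \tag{2}
$$
We abbreviate $F(\lambda(\Theta))$ to $F(\Theta)$.

**Theorem 4.** Assume (2) and $\lambda(\chi)\in\Gamma$. Let $u$ be smooth, with
$$
\lambda(\chi_u)\in\Gamma,\qquad \sup u=0,\qquad F(\chi_u)=H=e^fh.
$$
Let $\varpi$ be a Dini modulus. Suppose that $|f|\le K$, $0\le h\le K$ and $|f(x)-f(y)|\le\varpi(|x-y|)$. Suppose also that for each $x\in M$ there is $\ell_x\in\mathbb R^D$ with $|\ell_x|\le K$ and
$$
h(y)\ge h(x)+\langle\ell_x,y-x\rangle-|y-x|^{2-2/k}\,\varpi(|y-x|)^{1/k}\qquad(y\in M). \tag{3}
$$
Then $\|u\|_{C^2(M)}\le C(M,\omega,\chi,F,k,K,\varpi)$.

*Theorem 4 implies Theorem 1.* Let $F=\sigma_k^{1/k}$ and $\lambda_1=\max_i\lambda_i$. The standard inequalities
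$$
\lambda_1\frac{\partial\sigma_k}{\partial\lambda_1}\ge\frac kn\sigma_k,\qquad \lambda_1\le\sigma_1,\qquad \sigma_{k-1}^{k-1}\ge c\,\sigma_1\sigma_k^{k-2}
$$
on $\Gamma_k$ give $\mu\sigma_1\ge F/n$ and $\mathcal F^{k-1}\ge c\,\sigma_1/F$. Hence (2) holds. If $h\in C^\gamma$ with $\gamma>2-2/k$, then (3) holds once a large multiple of a small positive power of $t$ is added to $\varpi(t)$. ∎

### Notation

Identify a real $(1,1)$-form $\Theta$ with the quadratic form $\Theta(X)=\Theta(X,JX)$, so that $\omega(X)=|X|^2$. Geodesics are those of the Chern connection. We write $\nabla^2u(X)$ for the second derivative of $u$ along the geodesic with velocity $X$. Then
$$
\chi_u(X)=\chi(X)+\tfrac12\big(\nabla^2u(X)+\nabla^2u(JX)\big). \tag{4}
$$
Changing the connection changes the Hessian only by $O(|\nabla u|)$. Fix $\delta>0$ with $\lambda(\chi-\delta\omega)\in\Gamma$ on $M$.

### The uniform bound

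We recall the Alexandrov–Bakelman–Pucci argument of Błocki and Székelyhidi [S, §3], to make clear that it needs only an upper bound for $H$.

Since $\sigma_1>0$, we have $\Delta u\ge-C$. With $\sup u=0$, this gives the standard bound $\|u\|_{L^1}\le C$.

Take a unit coordinate ball centered at a minimum point of $u$. Put $\tilde u=u+\varepsilon|z|^2$, where $\varepsilon>0$ is fixed with $\varepsilon\, i\partial\bar\partial|z|^2\le\delta\omega/2$. The ABP inequality gives a set $P$ on which $D^2\tilde u\ge0$ and $u\le\inf u+\varepsilon$, such that
$$
\int_P\det D^2\tilde u\ge c\,\varepsilon^{2n}.
$$
On $P$, superadditivity and monotonicity of $F$ give $H\ge F(\frac\delta2\omega+i\partial\bar\partial\tilde u)$. The first inequality in (2) implies that $F(t,\frac\delta2,\dots,\frac\delta2)\to\infty$ as $t\to\infty$. Hence $0\le D^2\tilde u\le C$ on $P$, and so $|P|\ge c$. The $L^1$ bound now gives
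$$
-M_0\le u\le0
$$
with a uniform constant $M_0$.

The main step is the following.

**Proposition 5.** Under the hypotheses of Theorem 4, let
$$
G=1+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|},\qquad S=\sup_{|X|=1}|\nabla^2u(X)|.
$$
Then $S\le CG^2$.

## 3. Proof of Proposition 5

### 3.1. The test function

Two constants $A,b\ge1$ will be chosen, in this order. On $[-M_0,0]$ set
$$
\varphi(t)=e^{AM_0}-e^{-At},\qquad w=e^\varphi .
$$
Then $1\le w\le w(0)$, $\varphi'\ge A$ and $\varphi''=-A\varphi'$. Define
$$
\Lambda=\frac{S}{8n\,w(0)},\qquad \eta=\frac{G^2}{\Lambda},\qquad \Phi(r)=b\Big(Gr+\int_0^r\frac{\varpi(t)}t\,dt\Big).
$$
By concavity of $\varpi$,
$$
r\Phi'=b\,(Gr+\varpi(r))\le\Phi,\qquad r^2|\Phi''|\le\Phi. \tag{5}
$$
We assume that $\eta$ is sufficiently small and derive a contradiction.

**Constants.** The constant $C_0$ depends only on $(M,\omega)$ and the embedding. The constants $C$, $C_1$, $C_2$ and those in $O(\cdot)$ may also depend on the data and on $A$, but not on $b$. The symbol $o(1)$ denotes a quantity tending uniformly to zero with $\eta$ when the data, $A$ and $b$ are fixed.

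For $x_0,x_1,x_2\in M$ with $x_1\ne x_2$, and for $0<\theta<1$, put $\theta'=1-\theta$. For a quantity $a_j$ indexed by $j=0,1,2$, write
$$
[a]=\theta a_1+\theta'a_2-a_0.
$$
Set
$$
z=x_1-x_2,\quad r=|z|,\quad V=z/r,\quad \rho=\theta\theta'r^2,\quad e=[x],\quad E=e/\rho,
$$
$$
s_0=0,\qquad s_1=\theta'r,\qquad s_2=-\theta r.
$$
Then
$$
[s]=0,\qquad [s^2]=\rho,\qquad x_j-x_0=s_jV+e\quad(j=1,2). \tag{6}
$$
On the set where $\Phi(r)\le\frac12$, consider
$$
Z=[u]-\frac{|e|^2}{2\rho}-\Lambda\rho\,\big(W-\Phi(r)\big),\qquad W=w(u(x_0)).
$$

*The supremum of $Z$ is positive.* The trace of $\nabla^2u$ is bounded below and $S$ is large. So there is a unit vector $X$, at some point $x_0$, with $\nabla^2u(X)\ge S/(2n)=4\Lambda w(0)$. Take $\theta=\frac12$ and $x_{1,2}=\exp_{x_0}(\pm tX)$. Then $\rho\sim t^2$ and $|e|\le C_0t^2$, so
$$
\liminf_{t\to0}Z/t^2\ge\Lambda w(0)-C_0>0.
$$

*The supremum is attained at an interior point.* By (6), $[u]\le\rho\,(2G/r+G|E|)$. For $\eta\le\frac14$ it follows that
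$$
Z\le\rho\Big(\frac{2G}r-\frac{|E|^2+\Lambda}4\Big)\le G\sqrt\rho .
$$
Thus $\rho$ stays away from zero along a maximizing sequence. Moreover, wherever $Z>0$,
$$
\Lambda r\le8G,\qquad r\le Gr\le8\eta,\qquad r|E|\le8\sqrt\eta,\qquad \Lambda\rho\le8Gr . \tag{7}
$$
In particular $\Phi(r)=o(1)$ there, so the constraint $\Phi\le\frac12$ is not active. This proves the claim.

From now on we work at a maximum point. By (6) and (7),
$$
|e|\le|s_j|,\qquad |x_j-x_0|\le2|s_j|\qquad(j=1,2). \tag{8}
$$
Let $\top$ and $\perp$ denote the components tangent and normal to $M$ at $x_0$. The first-order conditions in $x_1$ and $x_2$ are
$$
du_{x_j}(Y)=\langle E+\beta s_jV,\,Y\rangle\qquad(Y\in T_{x_j}M,\ j=1,2), \tag{9}
$$
where
$$
\beta=2\Lambda(W-\Phi)-|E|^2-\Lambda r\Phi'.
$$
The first-order condition in $x_0$ is $E^\top=(1+\Lambda\rho\,w')\nabla u(x_0)$. Also $|(x_j-x_0)^\perp|\le C_0s_j^2$, which gives $|E^\perp|\le C_0$ and $|V^\perp|\le C_0r$. With $v=V^\top$, we conclude that
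$$
|E|\le CG,\qquad \beta=2\Lambda W(1+o(1)),\qquad |v|=1+o(1). \tag{10}
$$

### 3.2. A unitary coupling

Regard $T_{x_0}M$ as a complex vector space, with $i$ acting as $J$ and with Hermitian product
$$
(X,Y)=\langle X,Y\rangle+i\langle X,JY\rangle .
$$
Unless another point is indicated, derivatives of $u$ are evaluated at $x_0$ and those of $\varphi$ at $u(x_0)$. Put $\xi=\varphi'\nabla u$ and define
$$
TX=\tfrac12\big((X,v)\,\xi-(X,\xi)\,v\big),\qquad
\|X\|^2=|X|^2+|(X,\nabla u)|^2+G^2|(X,v)|^2 .
$$
The map $T$ is skew-Hermitian, and
$$
|TX|\le C\|X\|,\qquad |T^2X|\le CG\|X\|,\qquad \|X\|\le2G|X|. \tag{11}
$$

A local unitary frame gives complex-linear isometries $P(x):T_{x_0}M\to T_xM\subset\mathbb R^D$ for $x$ near $x_0$. They satisfy $P(x_0)=I$ and have $C^2$ norm in $x$ at most $C_0$. Define the unitary maps
$$
U_j=P(x_j)\,e^{s_jT}:T_{x_0}M\to T_{x_j}M\qquad(j=0,1,2).
$$
Note that $U_0=I$. Our object of study is the quadratic form
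$$
q(X)=\big[(\chi+\nabla^2u)_{x_j}(U_jX)\big]\qquad\text{on }T_{x_0}M.
$$

Let $B(Y)\in\mathbb R^D$ be the Euclidean acceleration of the geodesic with velocity $Y$. It is a smooth vector-valued quadratic form on $TM$.

Let $\zeta(x,s)$ be any smooth function of $x$ near $x_0$ and of $|s|\le r$. Taylor's formula in the coordinates $(x-x_0)^\top$, together with (6), (8) and (10), gives
$$
\big|[\zeta(x_j,s_j)]\big|\le C\rho\,\big(G\,|D_x\zeta(x_0,0)|+\sup|D^2\zeta|\big).
$$
The term linear in $s$ drops out because $[s]=0$. Apply this to $P(x)e^{sT}X$, and to $B$ and $\chi$ evaluated on that vector. By (11),
$$
|[UX]|\le C\rho G\|X\|,\qquad |[B(UX)]|+|[\chi(UX)]|\le C\rho G\|X\|^2 . \tag{12}
$$

### 3.3. The second variation

Fix $X\in T_{x_0}M$, $\tau\in\mathbb R$ and a sign $\pm$. Move $x_1$ and $x_2$ along geodesics with velocities $U_1X$ and $U_2X$. Move $x_0$ along the geodesic with velocity $\pm X$. Replace $\theta$ by $\theta+t\tau$. Dots denote derivatives at $t=0$.

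By (8) and (11),
$$
|U_jX-X-s_jTX|\le C_0|s_j||X|+Cs_j^2G\|X\|.
$$
Since $\dot z=U_1X-U_2X$ and $\ddot z=B(U_1X)-B(U_2X)$, we have
$$
|\dot z/r-TX|\le C_0|X|+o(1)\|X\|,\qquad |\ddot z|/r\le C_0|X|\big(|X|+|TX|\big). \tag{13}
$$
In particular $|\dot r|\le Cr\|X\|$ and $|\ddot r|\le Cr\|X\|^2$. Put
$$
\bar X=\theta'U_1X+\theta U_2X=X+O(r\|X\|).
$$

Freeze $E$ at its value at the maximum point, and let
$$
R(t)=r^2\Big(\Lambda\big(W-\Phi(r)\big)-\tfrac12|E|^2\Big).
$$
Direct differentiation, with (9) used in the last line, gives
$$
\begin{aligned}
\Big(\frac{|e|^2}{2\rho}\Big)^{\cdot\cdot}&=\frac{|\dot e-\dot\rho E|^2}\rho+\langle E,\ddot e\rangle-\tfrac12|E|^2\ddot\rho,\\
\ddot e&=[B(UX)]+2\tau\dot z,\\
[u]^{\cdot\cdot}&=[\nabla^2u(UX)]+2\tau\langle E,\dot z\rangle+2\tau r\beta\langle V,\bar X\rangle .
\end{aligned}
$$
The terms $2\tau\langle E,\dot z\rangle$ cancel in $\ddot Z$. So $\ddot Z\le0$ and (12) yield
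$$
\begin{aligned}
q(X)\le{}&\frac{|\dot e-\dot\rho E|^2}\rho+C\rho G^2\|X\|^2+\theta\theta'\ddot R\\
&+2\tau(\theta'-\theta)\dot R-2\tau^2R-2\tau r\beta\langle V,\bar X\rangle .
\end{aligned} \tag{14}
$$
Here
$$
\dot\rho=\tau(\theta'-\theta)r^2+2\rho\,\dot r/r. \tag{15}
$$
By (5), (10) and $\Phi=o(1)$,
$$
R>0,\qquad |\dot R|\le C\Lambda r^2\|X\|,\qquad \ddot R=\Lambda(r^2W)^{\cdot\cdot}+o(1)\Lambda r^2\|X\|^2 . \tag{16}
$$
Finally,
$$
\begin{aligned}
\frac{(r^2W)^{\cdot\cdot}}{r^2W}={}&\varphi'\nabla^2u(X)-A\varphi'\langle X,\nabla u\rangle^2\\
&+\langle X,\xi\rangle^2\pm4\langle X,\xi\rangle\frac{\langle V,\dot z\rangle}r+2\frac{|\dot z|^2}{r^2}+2\frac{\langle V,\ddot z\rangle}r .
\end{aligned} \tag{17}
$$

### 3.4. Moving the three points together

**Lemma 6.** Let $A$ be large in terms of $C_0$ and $\delta$. Then there is a quadratic form $N$ with $N(JX)=-N(X)$ and $|N(X)|\le CG^2|X|^2$ such that, for all $X$,
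$$
Q(X):=\Lambda\rho W\Big(\varphi'\nabla^2u(X)+\frac\delta2\varphi'|X|^2+N(X)\Big)-q(X)\ge0 .
$$

*Proof.* In (14) take the plus sign and
$$
\tau=\rho\vartheta/r,\qquad \vartheta=\eta^{-1/4}G^2\langle X,v\rangle .
$$
Then $|\vartheta|\le\eta^{-1/4}G\|X\|$. By (7), $r|\vartheta|\le8\eta^{3/4}\|X\|$.

We have $\dot e=[UX]+\rho\vartheta V$, and (15) gives $|\dot\rho|\le C\rho\|X\|$. So the first two terms of (14) are at most
$$
C\eta^{-1/2}\rho G^2\|X\|^2=C\eta^{1/2}\Lambda\rho\|X\|^2 .
$$
Also $|\tau\dot R|=o(1)\Lambda\rho\|X\|^2$ and $-2\tau^2R\le0$. The last term of (14) equals $-2\rho\vartheta\beta\,(\langle X,v\rangle+O(r\|X\|))$. Therefore
$$
\frac{q(X)}{\Lambda\rho W}\le\frac{(r^2W)^{\cdot\cdot}}{r^2W}-\eta^{-1/4}G^2\langle X,v\rangle^2+o(1)\|X\|^2 . \tag{18}
$$

Write $m=|(X,\nabla u)|$ and $y=G|(X,v)|$, so that $\|X\|^2=|X|^2+m^2+y^2$. For $a\in T_{x_0}M$ let
$$
N_a(X)=|(X,a)|^2-2\langle X,a\rangle^2=\langle X,Ja\rangle^2-\langle X,a\rangle^2 .
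$$
This form satisfies $N_a(JX)=-N_a(X)$.

By (13),
$$
\dot z/r=-\tfrac12(X,\xi)\,v+Y,\qquad |Y|\le C_0|X|+Cy+o(1)\|X\| .
$$
We have $\langle V,v\rangle=|v|^2=1+o(1)$, $\langle V,Jv\rangle=0$ and $|(X,\xi)|=\varphi'm$. So the main part of the second line of (17) is
$$
\langle X,\xi\rangle^2-2\langle X,\xi\rangle^2+\tfrac12|(X,\xi)|^2=\tfrac12N_\xi(X).
$$
The rest of that line, together with the last term of (18), is at most
$$
C_0\big(|X|^2+\varphi'm|X|\big)+Cy\|X\|+o(1)\|X\|^2 .
$$
By Young's inequality, this is at most
$$
C_0\big(|X|^2+\varphi'm|X|\big)+2|X|^2+2m^2+C_1y^2 . \tag{19}
$$
The constant $C_0$ does not depend on $A$. Fix $A$ with
$$
\delta A\ge4(C_0+2),\qquad A\ge2C_0^2/\delta+4 .
$$
Since $\varphi'\ge A\ge1$, the expression (19) is then at most
$$
\frac\delta2\varphi'|X|^2+\frac A2\varphi'm^2+C_1y^2 .
$$
Once $\eta^{-1/4}\ge2C_1$, the lemma follows from (17) and (18) with
$$
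N=\tfrac12N_\xi+\tfrac A2\varphi'N_{\nabla u}+C_1G^2N_v .\qquad∎
$$

### 3.5. Reflecting the middle point

**Lemma 7.** There is $\nu\in T_{x_0}M$ with $|\nu|=1+o(1)$ and
$$
Q(\nu)\ge4\Lambda r\Phi'(r)-C\Lambda Gr .
$$

*Proof.* Consider the tangent vector at $x_0$ to the parabola through the three points,
$$
\hat\nu=\theta\,\frac{x_1-x_0}{s_1}+\theta'\,\frac{x_2-x_0}{s_2}=V+(\theta-\theta')\,rE,
$$
and let $\nu=\hat\nu^\top$. Near $x_0$ the manifold is a graph,
$$
(x-x_0)^\perp=\Pi\big((x-x_0)^\top\big)+O(|x-x_0|^3),
$$
with $\Pi$ quadratic. By (6) and (8),
$$
(x_j-x_0)^\perp/s_j=s_j\Pi(v)+O(|e|+s_j^2).
$$
Since $[s]=0$, it follows that
$$
|\nu-\hat\nu|\le CG\rho,\qquad |\nu-V|\le CGr,\qquad \|\nu\|\le CG .
$$

In (14) take $X=\nu$, the minus sign, and $\tau=-2/r$. Then $\dot e=[U\nu]+2(\nu-V)$. By (15) and (12),
$$
\dot e-\dot\rho E=[U\nu]+2(\nu-\hat\nu)-2\rho\,(\dot r/r)E=O(G^2\rho).
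$$
So the first two terms of (14) are $O(G^4\rho)$, and $G^4\rho\le\Lambda Gr$ by (7).

Next, $|\nabla^2u|\le C\Lambda$. Hence (16), (17) and (7) give
$$
|\theta\theta'\ddot R|\le C\Lambda^2\rho\le C\Lambda Gr,\qquad |\tau\dot R|\le C\Lambda Gr .
$$

Finally, $\beta=2R/r^2-\Lambda r\Phi'$ and $\langle V,\bar X\rangle=1+O(Gr)$. So the last two terms of (14) equal
$$
-8R/r^2+4\beta\,(1+O(Gr))=-4\Lambda r\Phi'+O(\Lambda Gr).
$$
Thus $q(\nu)\le-4\Lambda r\Phi'+C\Lambda Gr$. The remaining part of $Q(\nu)$ is $O(\Lambda^2\rho)=O(\Lambda Gr)$. ∎

### 3.6. Using the equation

Let $e_1,\dots,e_n$ be a unitary eigenbasis of $\chi_u(x_0)$. Evaluate $F_i$, $\mu$ and $\mathcal F$ at its eigenvalues, and put $H_0=H(x_0)$. For a quadratic form $\Theta$ on $T_{x_0}M$, set
$$
L\Theta=\tfrac12\sum_iF_i\big(\Theta(e_i)+\Theta(Je_i)\big).
$$
By concavity and homogeneity, $L\Theta\ge F(\Theta)$ for every $J$-invariant $\Theta$ with eigenvalues in $\Gamma$. Equality holds for $\Theta=\chi_u(x_0)$. In particular,
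$$
\mathcal F\ge F(1,\dots,1)>0,\qquad L\chi\ge\delta\mathcal F .
$$
The maps $U_j$ are unitary, so pulling back by them preserves eigenvalues. With (4), we obtain
$$
Lq\ge[H],\qquad L(\nabla^2u)\le H_0-\delta\mathcal F,\qquad LN=0 .
$$
Since $W\varphi'\delta/2\ge1$, these give
$$
LQ\le C\Lambda\rho H_0-\Lambda\rho\mathcal F-[H].
$$
On the other hand, $Q\ge0$ by Lemma 6, so
$$
LQ\ge\frac\mu2\operatorname{tr}Q\ge\frac\mu4Q(\nu).
$$
The first inequality in (2) gives $H_0\le C\mu\Lambda$. Combining these facts with Lemma 7, (5) and (7), and writing $\varpi=\varpi(r)$, we get
$$
\Lambda\rho\mathcal F+b\,\mu\Lambda\,(Gr+\varpi)\le C\mu\Lambda Gr-[H]. \tag{20}
$$

It remains to bound $[H]$ from below. Jensen's inequality and (6) give
$$
\theta|s_1|^{2-2/k}+\theta'|s_2|^{2-2/k}\le\rho^{1-1/k}.
$$
So (3), (8) and $|e|\le CG\rho$ imply
$$
\theta h(x_1)+\theta'h(x_2)\ge h(x_0)-CG\rho-C\varpi^{1/k}\rho^{1-1/k}.
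$$
Also $f(x_j)\ge f(x_0)-2\varpi$ and $h\ge0$. Therefore
$$
-[H]\le2\varpi H_0+CG\rho+C\varpi^{1/k}\rho^{1-1/k}.
$$
The second inequality in (2) controls the last term:
$$
\varpi^{1/k}\rho^{1-1/k}\le c_0^{-1/k}(\mu\varpi)^{1/k}(\rho\mathcal F)^{1-1/k}\le C(\mu\varpi+\rho\mathcal F).
$$
Thus $-[H]\le C\mu\Lambda\varpi+CG\rho\mathcal F$, and (20) becomes
$$
\Lambda\rho\mathcal F+b\,\mu\Lambda(Gr+\varpi)\le C_2\,G\rho\mathcal F+C_2\,\mu\Lambda(Gr+\varpi).
$$
The constant $C_2$ does not depend on $b$, so we may fix $b=C_2+1$. Then $\Lambda\le C_2G$, which is impossible for small $\eta$.

Hence $\eta$ has a uniform positive lower bound. This proves Proposition 5. ∎

## 4. Proofs of Theorem 4 and Corollary 2

We use the Liouville theorem of Dinew–Kołodziej [DK], in the form proved by Székelyhidi [S, §5] for general cones.

> Let $v$ be bounded and Lipschitz on $\mathbb C^n$. Suppose that $\lambda(i\partial\bar\partial\phi)\in\overline\Gamma$ wherever a $C^2$ function $\phi$ touches $v$ from above. Suppose that $\lambda(i\partial\bar\partial\phi)\notin\Gamma$ wherever $\phi$ touches $v$ from below. Then $v$ is constant.

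*Proof of Theorem 4.* By Proposition 5, it suffices to bound the gradient. Suppose that $u_j$ are solutions with the same data and that
$$
G_j=\sup|\nabla u_j|=|\nabla u_j|(p_j)\to\infty.
$$
We may assume $p_j\to p$. In holomorphic coordinates that are unitary at $p$, set $v_j(z)=u_j(p_j+z/G_j)$.

By the uniform bound and Proposition 5, the $v_j$ are bounded in $C^2$. A subsequence therefore converges in $C^1_{\rm loc}(\mathbb C^n)$ to a bounded Lipschitz function $v$ with $\nabla v(0)\ne0$.

The rescaled metrics tend to the Euclidean metric. The rescaled background forms and right-hand sides are $O(G_j^{-2})$. A function $\phi$ touching $v$ strictly also touches $v_j$, up to a constant, at nearby points.

If $\phi$ touches from above, we obtain $\lambda(i\partial\bar\partial\phi)\in\overline\Gamma$ in the limit. If $\phi$ touches from below and $\lambda(i\partial\bar\partial\phi)\in\Gamma$, monotonicity gives $F(i\partial\bar\partial\phi)\le0$, which contradicts $F>0$. The Liouville theorem now says that $v$ is constant, a contradiction. ∎

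The next elementary lemma is used here and in Section 5.

**Lemma 8.** Let $0<\gamma\le2$, and let $t>0$ be a bounded Lipschitz function on a ball. If $|D^jh|\le Ct^{\gamma-j}$ for $j=0,1,2$, then $\|h\|_{C^\gamma}$ is bounded independently of $\inf t$.

*Proof.* Let $j=0$ if $\gamma\le1$, and $j=1$ otherwise. Fix $c>0$ small in terms of the Lipschitz constant of $t$.

If $|x-y|\le c\,t(x)$, then $t$ is comparable to $t(x)$ on the segment from $x$ to $y$. Hence
$$
|D^jh(x)-D^jh(y)|\le Ct(x)^{\gamma-j-1}|x-y|\le C|x-y|^{\gamma-j}.
$$
Otherwise $t(x)$ and $t(y)$ are at most $C|x-y|$, and the bound on $D^jh$ gives the same estimate. ∎

*Proof of Corollary 2.* Mollify in charts and add small positive constants to $h$. This gives smooth positive functions $H_j=e^{f_j}h_j$ that converge uniformly to $\psi^{1/k}$ and satisfy the hypotheses of Theorem 1 uniformly.

Let $F=\sigma_k^{1/k}$. By the existence theorem for smooth positive densities [S], there are constants $c_j>0$ and smooth $u_j$ with
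$$
F(\chi_{u_j})=c_jH_j,\qquad \lambda(\chi_{u_j})\in\Gamma_k,\qquad \sup u_j=0.
$$
At a minimum point of $u_j$ we have $c_jH_j\ge F(\chi)$, so the $c_j$ are bounded below.

By Gauduchon's theorem, there is a smooth volume form against which every Chern Laplacian integrates to zero. Integrating $c_jH_j\le C\sigma_1(\lambda(\chi_{u_j}))$ against it bounds the $c_j$ above, since $\psi\not\equiv0$.

Theorem 1 now bounds $u_j$ in $C^2$. A subsequence converges to some $u\in C^{1,1}$, with $c_j^k\to c>0$. By the touching argument above, $u$ is a viscosity solution. It therefore satisfies the equation at each point of twice differentiability, hence almost everywhere.

For the last assertion, let $g=\psi^{1/m}\in C^{1,1}$. Since $g\ge0$ and $M$ is closed, $|\nabla g|^2\le Cg$. So $t=\sqrt{g+\varepsilon}$ is Lipschitz uniformly in $\varepsilon$. Apply Lemma 8 to $(g+\varepsilon)^{m/k}$ with
$$
\gamma=\min(2,2m/k)>2-2/k,
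$$
and let $\varepsilon\to0$. This gives $\psi^{1/k}\in C^\gamma$. ∎

## 5. Proof of Theorem 3

We work on a flat torus containing the closed unit ball, with $\omega=i\partial\bar\partial|z|^2$. The normalization $\sup u=0$ is arranged by adding a constant.

**(a)** The construction is in the spirit of Wang's quasi-homogeneous examples [W]. Write $z=(z_1,z')$. Take a large integer $m$ and put $a=1-1/m$. For $0<\varepsilon\le1$, define
$$
s=|z_1|^2+|z'|^{2m}+\varepsilon^2,\qquad \phi_\varepsilon=s^a+|z'|^2s^{a-1/m}.
$$
The function $\log s$ is plurisubharmonic. Hence both terms of $\phi_\varepsilon$ are plurisubharmonic, and
$$
i\partial\bar\partial s^a\ge a^2s^{a-1}\,i\partial\bar\partial s .
$$
The right side is positive definite where $z'\ne0$. Where $z'=0$ it is positive in the $z_1$ direction, and the second term of $\phi_\varepsilon$ contributes $s^{a-1/m}\,i\partial\bar\partial|z'|^2$. Thus $i\partial\bar\partial\phi_\varepsilon>0$ wherever $s>0$, including for $\varepsilon=0$.

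Give $z_1$ and $\varepsilon$ weight $1$, and give $z'$ weight $1/m$. Then $t=\sqrt s$ is homogeneous of degree $1$, and $\phi_\varepsilon$ is homogeneous of degree $2a$. Write
$$
\sigma_k(i\partial\bar\partial\phi_\varepsilon)=P_1+P_2,
$$
where $P_1$ is the sum of the principal $k\times k$ minors containing the index $1$. Then $P_1$ is positive on the compact set $\{s=1\}$ and is homogeneous of degree $k\gamma_m$, where
$$
\gamma_m=2a-\frac2k-\frac{2(k-1)}{km}=2-\frac2k-\frac{4k-2}{km}.
$$
The term $P_2$ is nonnegative and homogeneous of larger degree. Each derivative lowers the degree by at most $1$. On the unit ball we therefore have
$$
\sigma_k\ge c\,t^{k\gamma_m},\qquad |D^j\sigma_k|\le Ct^{k\gamma_m-j}.
$$
It follows that $|D^j\sigma_k^{1/k}|\le Ct^{\gamma_m-j}$ for $j\le2$. The function $t$ is Lipschitz uniformly in $\varepsilon$. By Lemma 8, $\sigma_k^{1/k}$ is bounded in $C^{\gamma_m}$ uniformly in $\varepsilon$. Choose $m$ with $\gamma_m>\gamma$.

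Fix $\kappa>0$ such that $\kappa(\phi_\varepsilon+1)\le\frac18$ on the unit ball for all $\varepsilon$. Let $v_\varepsilon$ be a fixed regularized maximum of $\kappa(\phi_\varepsilon+1)$ and $|z|^2$, equal to their maximum wherever they differ by at least $\kappa/2$. Then:

* $v_\varepsilon=\kappa(\phi_\varepsilon+1)$ for $|z|^2\le\kappa/2$;
* $v_\varepsilon=|z|^2$ for $|z|\ge\frac12$;
* away from the origin, $v_\varepsilon$ is uniformly smooth and uniformly strictly plurisubharmonic.

Extend $u_\varepsilon=v_\varepsilon-|z|^2$ by zero to the torus. It solves (1) with $\psi_\varepsilon^{1/k}$ bounded in $C^\gamma$. However,
$$
(u_\varepsilon)_{1\bar1}(0)=\kappa a\,\varepsilon^{-2/m}-1\to\infty\qquad(\varepsilon\to0).
$$
Since $\omega+i\partial\bar\partial u_\varepsilon>0$, the Laplacians are unbounded.

**(b)** Choose a smooth path $\lambda(t)$ in $\Gamma_n\cap\{\sigma_k=\binom nk\}$. Let it equal $(1,\dots,1)$ for $t\le1$ and a constant $\lambda^*$ for $t\ge2$. Since $k\ge2$, we can make $\lambda_1^*$ as large as we like, by normalizing $(T,1,\dots,1)$ with $T$ large. Set
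$$
p(z)=\varepsilon\int_{|z|}^1\frac{\varpi(t)}t\,dt,\qquad u=\sum_i\big(\lambda_i(p(z))-1\big)|z_i|^2 .
$$
Because $\varpi$ is not Dini, $p\to\infty$ at the origin, so $u$ is quadratic near $0$. Also $u$ vanishes near the unit sphere. Hence $u$ extends smoothly to the torus.

For $j=1,2,3$ we have $|D^jp|\le C\varepsilon\,\varpi(|z|)\,|z|^{-j}$. Consequently
$$
(\delta_{ij}+u_{i\bar j})=\operatorname{diag}\lambda(p)+\mathcal E,\qquad |\mathcal E|+|z||D\mathcal E|\le C\varepsilon\,\varpi(|z|).
$$
Here $C$ depends on the path but not on $\varepsilon\le1$. For small $\varepsilon$ this matrix is positive definite. Define $f$ by $\sigma_k=\binom nk e^{kf}$. Then
$$
|f|+|z||Df|\le C\varepsilon\,\varpi(|z|).
$$
We claim that $|f(x)-f(y)|\le C\varepsilon\,\varpi(|x-y|)$. If $|x-y|\le|x|/2$, this follows from the gradient bound and the monotonicity of $\varpi(t)/t$. Otherwise $|x|,|y|\le3|x-y|$, and it follows from the bound on $|f|$.

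After fixing the path, take $\varepsilon$ small. Then $|f|\le1$ and $f$ has modulus $\varpi$, while $\Delta u(0)\ge\lambda_1^*-n$ is arbitrarily large. ∎
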